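\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ov}{\overline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{\mathcal{M}}

\title{Flipped SU(5) D-brane realizations, discrete gauge symmetries
and proton stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the dimension five proton decay operators of an $SU(5)$ D-brane
quiver can be controlled against all D-instantons and against colored Higgs
exchange. In Georgi-Glashow quivers with one Higgs pair no remnant of the brane
$U(1)$'s can do this. We show that it can be done in flipped $SU(5)$, which was
thought to need geometric symmetries or an R-symmetry. Two confining $U(2)$
stacks supply the Higgs fields together with their missing partner couplings.
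We present a seven-stack quiver in which the massive $U(1)$'s leave an exact
$\Z_2\times\Z_7$. For the most general superpotential with this symmetry, matter
parity is unbroken, the $\mu$-term is suppressed by $\ep^4$ and the dimension
five operators by $\ep^{10}$, where $\ep$ is the product of the confinement and
GUT scales in string units. The top Yukawa coupling is perturbative and small
neutrino masses are allowed. The $\Z_7$ is unique and requires vector-like
charged leptons. We give integral homology classes that cancel the tadpoles and
preserve exactly this symmetry. An embedding in a specific Calabi-Yau
orientifold is left open.
\end{abstract}

\section{Introduction}

In type II orientifolds a stack $x$ of $N_x$ D-branes on a cycle $\pi_x$ carries
the gauge group $U(N_x)$, and chiral matter comes in two-index representations
(see \cite{review} for a review). Most of the abelian factors $U(1)_x$ acquire
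St\"uckelberg masses. Their charges $Q_x$ are conserved in perturbation theory,
but a D-instanton in the orientifold invariant class $\pi_E$ carries
\cite{BCW,IU,FKMS}
\begin{align}
Q_x=N_x\,\pi_x\circ\pi_E \label{eq inst}
\end{align}
and can induce operators of the opposite charge. In $SU(5)$ models this is how
the coupling $\mathbf{10}\,\mathbf{10}\,\mathbf{5^H}$ arises \cite{BCLRW}. With
two stacks, however, the same instanton also induces the proton decay operator
$\mathbf{10}\,\mathbf{10}\,\mathbf{10}\,\mathbf{\ov 5}$ \cite{KLS}.

Anastasopoulos, Leontaris, Richter and Schellekens \cite{ALRS} showed that a
third stack separates the charges of these two operators in the Georgi-Glashow
model. Their criterion is that no instanton needed for a desired coupling should
by itself induce a dangerous one. It does not cover other instantons,
multi-instantons or the exchange of colored Higgs fields. For flipped $SU(5)$
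they found that extra $U(1)$ stacks cannot prevent R-parity violation at the GUT
scale, and concluded that additional geometric symmetries are required.

It was later understood that discrete subgroups of the massive $U(1)$'s can be
respected by every instanton \cite{BISU}. For non-unified quivers this can give
baryon triality or proton hexality \cite{BISU,ACRV,ARS}. The $SU(5)$
configurations examined in \cite{BISU} admit R-parity and its $\Z_N$
generalizations, which allow the dimension five operators. Flipped $SU(5)$ faces
a further obstacle, found by Kuflik and Marsano \cite{KM}. A dimension seven
operator, which no non-R symmetry can forbid, gives $\mu\gtrsim10^{10}$ GeV. The
field theory model of \cite{HHN} avoids it by postulating an R-symmetry and,
separately, R-parity.

In this work we construct a flipped $SU(5)$ quiver in which R-parity violation,
the $\mu$-term and the dimension five operators are all controlled by the gauge
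symmetries of the branes alone. We do not assume that any unwanted instanton is
absent or small. We know of no earlier $SU(5)$ quiver with this property. The
construction makes both GUT Higgs fields bound states of open strings ending on
$U(2)$ stacks. The two new $U(1)$'s then distinguish them from the families.
Moreover, confinement generates the missing partner couplings at full strength
while suppressing the operator of \cite{KM}.

Several ingredients are borrowed. That $SU(2)$ with six doublets yields a
composite $\mathbf{10}$ and $\mathbf 5$ with the coupling
$\mathbf{10}\,\mathbf{10}\,\mathbf 5$ was used for the top quark by Strassler
\cite{Strassler}, following \cite{Seiberg,Berkooz}, and was realized with
$USp(2)$ branes by Kitazawa \cite{Kitazawa}. At weak coupling our Higgs sector
is a relative of product group unification \cite{Yanagida,IW}. Peccei-Quinn
charges have long been used against dimension five operators \cite{SY,HMTY}.
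What is new is the use of composite fields for the flipped Higgs sector, the
resulting $\Z_2\times\Z_7$, and a quiver that realizes it.

In section \ref{sec GG} we explain why the Georgi-Glashow quivers cannot be
protected in this way. Section \ref{sec flipped} presents the flipped quiver and
derives its low energy couplings, and section \ref{sec concl} contains our
conclusions. Appendix \ref{app cons} verifies the string consistency conditions,
appendix \ref{app unique} shows that the symmetry is unique, and appendix
\ref{app hom} gives explicit homology classes.

\section{Georgi-Glashow model\label{sec GG}}

We use the following result of \cite{BISU}. The transformation
$\exp(2\pi i\sum_x\theta_xQ_x)$ is respected by all D-instantons, BPS or not,
and is an exact gauge symmetry, if
\begin{align}
\sum_x\theta_x\,N_x\,\pi_x\circ\alpha\in\Z
\qquad\text{for every invariant integral class }\alpha\,. \label{eq exact}
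\end{align}
Consider a Georgi-Glashow quiver with one Higgs pair and any number of stacks.
For every $x$ and all family indices,
\begin{align}
Q_x(\mathbf{10}_i\mathbf{10}_j\mathbf{10}_k\mathbf{\ov5}_l)=
Q_x(\mathbf{10}_i\mathbf{10}_j\mathbf{5^H})+
Q_x(\mathbf{10}_k\mathbf{\ov5}_l\mathbf{\ov5^H})-
Q_x(\mathbf{5^H}\mathbf{\ov5^H})\,.
\end{align}
The adjoint is neutral, so the triplet mass has the charge of the last term. A
symmetry \eqref{eq exact} that allows the Yukawa couplings and the triplet mass
therefore allows the proton decay operator. This is the quiver version of a
familiar field theory fact \cite{SY}.

Both three-stack quivers analyzed in \cite{ALRS} illustrate it. There the
operator has charge $(5,1,0)$. In the quiver with a perturbative $\mu$-term the
two Yukawa instantons carry $(-5,0,1)$ and $(0,-1,-1)$, so together they
compensate this charge. In the other quiver the Yukawa and $\mu$-term instantons
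carry $(-5,0,-1)$ and $(0,1,-1)$, and their difference compensates it. In both
cases triplet exchange produces the operator with the usual coefficient
$y_uy_d/M_T$. We thus need a model in which the triplet masses do not come from
$\mathbf{5^H}\mathbf{\ov5^H}$.

\section{Flipped $SU(5)$ model\label{sec flipped}}

The flipped model \cite{Barr,DKN,AEHN} has gauge group $SU(5)\times U(1)_X$.
Each family consists of
\begin{align}
F=\mathbf{10}_1=(q_L,d_R,\nu_R)\,,\qquad f=\mathbf{\ov5}_{-3}=(L,u_R)\,,
\qquad \ell=\mathbf 1_5=e_R\,,
\end{align}
where all symbols denote left-chiral superfields. The Higgs fields are
$H=\mathbf{10}_1$, $\ov H=\mathbf{\ov{10}}_{-1}$, $h=\mathbf 5_{-2}$ and
$\ov h=\mathbf{\ov5}_2$, and the desired couplings are
\begin{align}
Ff\ov h\,,\qquad FFh\,,\qquad f\ell h\,,\qquad HHh\,,\qquad
\ov H\,\ov H\,\ov h\,. \label{eq desired}
\end{align}
The $45$ components of $H$ and $\ov H$ acquire vevs $v\sim10^{16}$ GeV. The last
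two couplings then pair the colored components $T\subset h$ and
$\ov T\subset\ov h$ with $D\subset H$ and $\ov D\subset\ov H$.

If all these fields are open strings, one meets the following problems. The
first four were identified in \cite{KLS,ALRS} and the fifth in \cite{KM}.
\begin{itemize}
\item[(1)] $H$ and $F$ have the same charges. Hence $Hf\ov h$ is allowed and
gives a GUT scale term $LH_u$.
\item[(2)] The masses $F\ov H$ and $H\ov H$ are neutral and obstruct the vevs.
\item[(3)] The operators $FFFf\supset q_Lq_Lq_LL$ and
$Fff\ell\supset u_Ru_Rd_Re_R$ are generated in the two-stack quiver.
\item[(4)] That quiver has no chiral singlets with which $\nu_R$ could become
heavy.
\item[(5)] The operator $(H\ov H)^2h\ov h$ has the charge of
$HHh\cdot\ov H\,\ov H\,\ov h$. It gives $\mu\sim v^4/M^3$, where $M$ is the
string scale.
\end{itemize}

\subsection{D-brane realization}

Every open string $\mathbf{10}$ of the $U(5)$ stack $a$ has $Q_a=2$ and no other
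charge. If two of $F$, $H$ and $\ov H$ are open strings, problem (1) or (2)
follows. We keep $F$ elementary, for the sake of the top Yukawa coupling, and
make $H$ and $\ov H$ composite. The gauge group is
\begin{align}
U(5)_a\times U(2)_s\times U(2)_t\times U(1)_b\times U(1)_c\times U(1)_d
\times U(1)_e
\end{align}
and the spectrum is given in table \ref{tab spec}. Three combinations of charges
will matter,
\begin{align}
X&=\tfrac12Q_a-\tfrac52(Q_b+Q_c+Q_d+Q_e)\,,\nonumber\\
\Psi&=\tfrac12(Q_a+2Q_t+3Q_b-5Q_c-5Q_d-Q_e)\,,\label{eq charges}\\
Q_P&=-Q_a+Q_s-Q_t+Q_b+Q_c-Q_d-Q_e\,.\nonumber
\end{align}

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Sector&Field&Transformation&Multiplicity&$X$&$\Psi$&$i^{Q_P}$\\\hline\hline
$aa'$&$F$&$\mathrm A_a$&3&$1$&$1$&$-$\\
$ab$&$f$&$(\ov a,b)$&3&$-3$&$1$&$-$\\
$bc'$&$\ell$&$(\ov b,\ov c)$&6&$5$&$1$&$-$\\\hline
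$as'$&$P$&$(a,s)$&1&$1/2$&$1/2$&$+$\\
$sc$&$p$&$(\ov s,c)$&1&$-5/2$&$-5/2$&$+$\\
$at$&$\ov P$&$(\ov a,t)$&1&$-1/2$&$1/2$&$+$\\
$tb'$&$\ov p$&$(\ov t,\ov b)$&1&$5/2$&$-5/2$&$+$\\
$ab'$&$h',\ \ov h'$&$(a,b),\ (\ov a,\ov b)$&$1+1$&$-2,\ 2$&$2,\ -2$&$+$\\\hline
$cc'$&$\ov\ell$&$\mathrm S_c$&2&$-5$&$-5$&$-$\\
$de'$&$\ov\ell'$&$(d,e)$&1&$-5$&$-3$&$-$\\\hline
$be,\ ce$&$\Phi$&$(\ov b,e),\ (c,\ov e)$&$4+2$&$0$&$-2$&$-$\\
$ss',\ cd$&$\sigma$&$\mathrm A_s,\ (\ov c,d)$&$2+5$&$0$&$0$&$-$\\
$tt'$&$\Sigma$&$\mathrm A_t$&2&$0$&$2$&$-$\\
$bd$&$\chi$&$(b,\ov d)$&3&$0$&$4$&$-$\\\hline
\end{tabular}
\caption{\small Spectrum of the seven-stack quiver. $\mathrm A$ and $\mathrm S$
denote antisymmetric and symmetric tensors.}\label{tab spec}
\end{table}

Appendix \ref{app cons} shows that this spectrum obeys the string consistency
conditions. Appendix \ref{app hom} realizes it by homology classes for which
every instanton has
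\begin{align}
X=0\,,\qquad \Psi\equiv0\ \ \text{mod }14\,,\qquad
Q_P\equiv0\ \ \text{mod }4\,. \label{eq rules}
\end{align}
Thus $U(1)_X$ is massless, and $i^{Q_P}$ and $e^{2\pi i\Psi/14}$ are exact gauge
symmetries. The first is matter parity. On singlets of $SU(2)_s\times SU(2)_t$
one has $\Psi\equiv X$ mod 2, so the second adds a $\Z_7$. Conversely, the
charge of any gauge invariant operator obeying \eqref{eq rules} is compensated
by some invariant class.

We now allow the most general superpotential $W_0$ compatible with the
non-abelian gauge symmetry and with \eqref{eq rules}. It is a power series in
the fields of table \ref{tab spec}, with coefficients at most of order one in
units of $M$. This includes all disk, instanton and multi-instanton
contributions at fixed closed string moduli. We work with unbroken global
supersymmetry and treat $SU(5)\times U(1)_X$ perturbatively.

Each $SU(2)$ has six doublets. Such a theory confines and is described by an
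antisymmetric $6\times6$ meson matrix $V$ with the exact superpotential
$-\mathrm{Pf}\,V/\Lambda^3$ \cite{Seiberg}. Under $SU(5)\times U(1)_X$ the
mesons are
\begin{align}
H=PP\,,\qquad h=Pp\,,\qquad \ov H=\ov P\,\ov P\,,\qquad \ov h=\ov P\,\ov p\,,
\end{align}
which is precisely the flipped Higgs sector. All four are parity even, with
$\Psi(H)=\Psi(\ov H)=1$ and $\Psi(h)=\Psi(\ov h)=-2$. The two Pfaffians are the
missing partner couplings.

By $SU(2)$ invariance, $W_0$ depends on the doublets only through the mesons. A
Lagrange multiplier makes this dependence linear, and couplings linear in the
mesons simply add to the dynamical superpotential \cite{Seiberg,ILS}. Taking
both confinement scales of order $\Lambda$, we obtain
\begin{align}
W=\lambda\,HHh+\ov\lambda\,\ov H\,\ov H\,\ov h+W_0\,,\qquad
\lambda,\ \ov\lambda\sim\Lambda^{-3}\,. \label{eq W}
\end{align}
We admit in $W_0$ also those meson polynomials that vanish
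classically.\footnote{Field dependent gauge couplings would multiply $\lambda$
and $\ov\lambda$ by invariant power series. In the gauge used below the
Pfaffians are already bilinear in heavy triplets, so none of our estimates would
change.} Up to factors of order one, the canonically normalized mesons are
$V/\Lambda$. In terms of them the missing partner couplings are of order one,
whereas every meson in $W_0$ costs a factor $\Lambda/M$.

\subsection{Low energy superpotential}

From now on we set $M=1$. Two perturbatively allowed terms in $W_0$ involve the
non-chiral pair,
\begin{align}
W_0\supset h'\,(m\,\ov h'+\kappa\,\ov P\,\ov p)
=h'\,(m\,\ov h'+\kappa\,\ov h)\,.
\end{align}
We take $\kappa$ of order one and work in the range
\begin{align}
v\lesssim\Lambda\ll1\,,\qquad \Lambda^3\ll m\lesssim\Lambda\,. \label{eq range}
\end{align}
No cancellation between couplings will be needed. Consider the configuration
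\begin{align}
H^{45}=\ov H_{45}=\ep\sim\Lambda v\,, \label{eq vev}
\end{align}
with all other fields zero. The two vevs have been made equal by a complexified
$U(1)_X$ transformation. We use the remaining broken generators to remove the
$q_L$-like components of $H$ and $\ov H$.

The vevs are parity even, so matter parity is unbroken. This forbids $Hf\ov h$,
$F\ov H$ and all other R-parity violating terms, and solves problem (1). The two
fields in \eqref{eq vev} are the only parity even standard model singlets, so
all other F-terms vanish identically. Both have $\Psi=1$, which gives the basic
selection rule. \emph{A monomial $\mathcal O$ in the remaining component fields
appears in $W_0$ with a coefficient}
\begin{align}
O(\ep^k)\,,\qquad k\equiv-\Psi(\mathcal O)\ \ \text{mod }14\,,\qquad
0\le k\le13\,. \label{eq power}
\end{align}
The first non-constant term depending on the vevs alone is
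$(H\ov H)^7\sim\ep^{14}$. The direction \eqref{eq vev} is flat up to this order,
which solves problem (2). Its position depends on moduli stabilization and
supersymmetry breaking. As in \cite{ALRS}, we treat $v$ as an input.

\subsubsection{The $\mu$-term and the Yukawa couplings}

Parity prevents the lepton doublets from mixing with the Higgs doublets. By
\eqref{eq power}, the canonically normalized mass matrix of the latter, with
rows $(h,h')$ and columns $(\ov h',\ov h)$, is
\begin{align}
\begin{pmatrix}O(\Lambda\ep^4)&O(\Lambda^2\ep^4)\\ m&\kappa\Lambda\end{pmatrix}.
\end{align}
One pair has a mass of order $\Lambda$. The smaller singular value is at most
the norm of the first row. Restoring $M$, the other pair therefore has
\begin{align}
|\mu|\lesssim\Lambda\,\ep^4\sim
\Big(\frac{\Lambda}{M}\Big)^5\,\frac{v^4}{M^3}\,. \label{eq mu}
\end{align}
The operator of problem (5) is present, but with the extra factor
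$(\Lambda/M)^5$. In \cite{KM} it was shown that suppressing it through small
missing partner couplings fails, because lighter triplets raise the unification
scale. Here those couplings are not small. They come with inverse powers of
$\Lambda$, which cannot occur in $W_0$.

The up-type coupling $Ff\ov h'$ is neutral under all $Q_x$ and involves three
open strings. The light $H_u$ has the component
$\kappa\Lambda/\sqrt{|m|^2+|\kappa\Lambda|^2}$ along $\ov h'$. This is of order
one in the range \eqref{eq range}, so the top Yukawa coupling is unsuppressed.
The lepton coupling $f\ell Pp$ is also perturbative and is of order $\Lambda/M$.
The down-type coupling $FFPp$ requires instantons with $(Q_a,Q_c)=(-5,-1)$, of
the kind studied in \cite{BCLRW}, and is of order $e^{-S}\Lambda/M$. Both the
bottom quark and the tau are thus lighter than the top.

\subsubsection{Dimension five proton decay}

With matter parity, the only baryon number violating dimension five operators of
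the MSSM are $q_Lq_Lq_LL$ and $u_Ru_Rd_Re_R$. Both have $\Psi=4$, so their
coefficients in $W_0$ are $O(\ep^{10})$. This does not yet settle the matter.
Some triplet masses vanish with $\ep$, and the symmetry would allow triplet
exchange to give a term of order $\ep^{-4}$. We now show that it does not.

By the non-renormalization theorem only tree diagrams contribute. Apart from the
contact term, these have two cubic vertices joined by one heavy chiral field.
Any two of the four external fields form a colored, parity even combination. The
only fields that can be exchanged are therefore
\begin{align}
\mathcal T=(T,\ T',\ \ep\ov D)\,,\qquad
\ov{\mathcal T}=(\ep D,\ \ov T',\ \ov T)\,,
\end{align}
where $T'\subset h'$ and $\ov T'\subset\ov h'$, and where we have rescaled $D$
and $\ov D$. Write
\begin{align}
W\supset\mathcal T\cM\ov{\mathcal T}+\mathcal T\cdot J+
\ov J\cdot\ov{\mathcal T}\,.
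\end{align}
The sources $J$ are built from $q_Lq_L$ and $u_Re_R$, and the sources $\ov J$
from $q_LL$ and $u_Rd_R$. Each bilinear has $\Psi=2$. Before rescaling,
$(T,T',\ov D)$ have $\Psi=(-2,2,1)$ and $(D,\ov T',\ov T)$ have
$\Psi=(1,-2,-2)$. We apply \eqref{eq W} and \eqref{eq power}, and divide by
$\ep$ for each $D$ or $\ov D$. This gives
\begin{align}
\cM=\begin{pmatrix}
\lambda+O(1)&O(\ep^4)&O(\ep^4)\\
O(\ep^{10})&m&\kappa\\
O(\ep^{10})&O(1)&\ov\lambda+O(1)\end{pmatrix},\quad
J=\begin{pmatrix}O(1)\\O(\ep^{10})\\O(\ep^{10})\end{pmatrix},\quad
\ov J=\begin{pmatrix}O(\ep^{10})\\O(1)\\O(1)\end{pmatrix}, \label{eq trip}
\end{align}
with numerical factors absorbed in $\lambda$ and $\ov\lambda$.

Split the indices into the first one, labeled 1, and the last two, labeled 2.
Since $m\gg\Lambda^3$, the $2\times2$ block has
$\det\cM_{22}=m\ov\lambda\,(1+O(\Lambda^3/m))$. All entries of $\cM_{22}^{-1}$
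are therefore $O(1/m)$. The range \eqref{eq range} implies $\ep^2\ll m$, so
\begin{align}
\Delta=\cM_{11}-\cM_{12}\cM_{22}^{-1}\cM_{21}=\lambda+O(1)\,.
\end{align}
Hence $\cM$ is invertible. In canonical normalization the three triplet masses
are of order $v$, $\Lambda$ and $mv/\Lambda$. Integrating the triplets out
yields $-\ov J\cM^{-1}J$, where
\begin{align}
\ov J\cM^{-1}J=\ov J_2\cM_{22}^{-1}J_2+
\frac{\big(\ov J_1-\ov J_2\cM_{22}^{-1}\cM_{21}\big)
\big(J_1-\cM_{12}\cM_{22}^{-1}J_2\big)}{\Delta}\,. \label{eq schur}
\end{align}
The first term is $O(\ep^{10}/m)$. In the second term the first bracket is
$O(\ep^{10}/m)$, the second bracket is $O(1)$, and $1/\Delta=O(\Lambda^3)$.
Adding the contact terms, the full coefficients $C_5$ of both operators obey
\begin{align}
|C_5|\lesssim\frac{\ep^{10}}{m}\sim
\frac1m\Big(\frac{\Lambda v}{M^2}\Big)^{10} \label{eq C5}
\end{align}
for all family indices. No small Yukawa coupling or instanton factor has been
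used. This solves problem (3).

\subsubsection{Lepton masses}

The bounds \eqref{eq mu} and \eqref{eq C5} hold whichever instantons contribute.
To give mass to the remaining fields we assume, as is usual in bottom-up
studies, that the allowed terms are actually generated, with generic
coefficients.

The terms $\ell\ov\ell$ and $\ell\ov\ell'$ have $\Psi=-4$ and $\Psi=-2$. Two
pairs of charged singlets thus get masses $O(\ep^4)$ and one pair gets a mass
$O(\ep^2)$. Three of the six $\ell$ remain and are the $e_R$. The operators
$\ell\ov\ell(H\ov H)^2$ and $h\ov h'(H\ov H)^2$ have identical charges $Q_x$. If
one instanton dominates both, the two light pairs have masses of order
$\mu M/\Lambda$.

Among the neutral fields we first keep the terms that conserve $\Psi$ exactly.
The $\sigma$ have Majorana masses of order $\ep^0$. Integrating them out only
shifts the coefficients $c$, $c'$ and $c''$ in
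\begin{align}
W_\nu=\nu_R\,(Y LH_u+\ep\,y\,\Phi)+\Sigma\,y'\Phi+
\tfrac12\ep^4\,\Phi\,c\,\Phi+\ep^3\,\Phi\,c'LH_u+
\tfrac12\ep^2c''(LH_u)^2\,. \label{eq Wnu}
\end{align}
Here $Y$ is the up-type Yukawa matrix, $y$ is the $3\times6$ matrix of instanton
induced couplings $F\ov H\Phi$, and $y'$ is a $2\times6$ matrix. The equations
for $\nu_R$ and $\Sigma$ give
\begin{align}
\Phi=-\ep^{-1}R\,YLH_u+u\,\Phi_0\,,\qquad yR=\mathbf 1\,,\quad y'R=0\,,\quad
yu=y'u=0\,.
\end{align}
The remaining field $\Phi_0$ has mass $\ep^4u^Tcu$. Eliminating it, we find to
leading order in small $y$
\begin{align}
m_\nu=\ep^2\langle H_u\rangle^2\;Y^TR^T
\Big(c-\frac{c\,u\,u^Tc}{u^Tc\,u}\Big)R\,Y\ \sim\
\frac{c\,\ep^2}{y^2}\,\frac{m_t^2}{M}\,. \label{eq mnu}
\end{align}
This is an inverse seesaw \cite{MV}. The vector $u$ and the columns of $R$ are
linearly independent, so any symmetric $m_\nu$ results from a suitable $c$. This
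solves problem (4).

The terms that violate $\Psi$ correct \eqref{eq mnu} only at relative order
$\ep^{14}$. They give the $\chi$ Majorana masses $O(\ep^6)$. These singlets may
be lighter than the proton, so we also need the operator $u_Rd_Rd_R\chi$. Its
contact term is $O(\ep^7)$. The bilinear $d_R\chi$ has $\Psi=5$ and contributes
to $J$ at orders $(\ep^{11},\ep^7,\ep^7)$. The mass term $\ep^9\nu_R\chi$ gives
$y\Phi$ an admixture $O(\ep^8)\chi$, which enters the last entry of $J$ through
$d_R\,y\Phi/\ep$, again at order $\ep^7$. By \eqref{eq schur} the full
coefficient is $O(\ep^7/m)$.

\subsection{Orders of magnitude}

Take $M=10^{18}$ GeV, $\Lambda\sim m\sim10^{17}$ GeV and $v=10^{16}$ GeV, so
that $\ep\sim10^{-3}$. Then
\begin{align}
|\mu|\lesssim10^5\ \text{GeV}\,,\qquad |C_5|\lesssim10^{-29}/M\,,
\end{align}
and the operator with $\chi$ is bounded by $10^{-20}/M$. For elementary Higgs
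fields the same $v$ and $M$ give $\mu\sim10^{10}$ GeV. The proton lifetime
requires roughly $|C_5|\lesssim10^{-8}/M$ for TeV superpartners \cite{HLMT}.
Proton decay is therefore governed by effects of order $1/v^2$, chiefly gauge
boson exchange, as in the usual flipped model.

With instanton factors of $10^{-2}$ one has $\mu\sim1$ TeV, two lepton pairs
near 10 TeV and one near $10^{10}$ GeV. For $c\sim10^{-2}$ and $y\sim10^{-6}$,
equation \eqref{eq mnu} gives $m_\nu\sim0.1$ eV.

This choice has a cost. The bottom mass needs an instanton with
$e^{-S}\gtrsim0.1$. The two $SU(2)$'s have $\alpha^{-1}(M)\simeq1$. At one loop
the extra leptons lower $\alpha_1^{-1}(v)$ from about 25 to about 12, which
leads to $\alpha_X^{-1}(M)\simeq3$ in $SO(10)$ normalization. There is no Landau
pole below $M$ at this order, but the stacks other than $a$ must wrap small
cycles.

\section{Conclusions\label{sec concl}}

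We have presented an $SU(5)$ quiver in which an exact discrete gauge symmetry
controls proton decay at dimensions four and five. The bound \eqref{eq C5}
includes arbitrary instantons and colored Higgs exchange, whereas the criterion
of \cite{ALRS} concerns only the individual instantons needed for desired
couplings. The same quiver has a perturbative top Yukawa coupling and splits
doublets from triplets without cancellations.

The quiver is of flipped type. The obstructions found in \cite{ALRS} and
\cite{KM} rest on the GUT Higgs fields being elementary. Once these are mesons
of two $U(2)$ stacks, neither a geometric symmetry nor an R-symmetry is needed.
For this Higgs sector the $\Z_7$ is the only possibility, and it implies
vector-like charged leptons far below the GUT scale.

Our consistency checks are topological. Unlike the Gepner models that
\cite{ALRS} found for the Georgi-Glashow case, we have no explicit
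compactification. Finding one, with supersymmetric branes and with the
instantons that generate the desired couplings, is the main open problem. It
would also have to account for the values of $v$ and $m$.

\appendix
\section{String consistency conditions\label{app cons}}

We use the conventions of \cite{ALRS}. The net numbers of $(x,\ov y)$ and
$(x,y)$ are $\pi_x\circ\pi_y$ and $\pi_x\circ\pi_y'$. Those of $\mathrm A_x$ and
$\mathrm S_x$ are $\frac12(\pi_x\circ\pi_x'\pm\pi_x\circ\pi_O)$. Define
$I_{xy}=\pi_x\circ(\pi_y+\pi_y')$ and $I_{xO}=\pi_x\circ\pi_O$, so that
\begin{align}
I_{xy}=\#(x,y)+\#(x,\ov y)\ \ (x\ne y)\,,\quad
I_{xx}=\#\mathrm A_x+\#\mathrm S_x\,,\quad
I_{xO}=\#\mathrm A_x-\#\mathrm S_x\,.
\end{align}
The antisymmetric tensor of a $U(1)$ stack has no massless states, and its
multiplicity may be any integer. We take $\#\mathrm A_x=2,1,1,1$ for
$x=b,c,d,e$. Table \ref{tab spec} then gives table \ref{tab I}, whose rows we
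call $\rho_x$.

\begin{table}[ht]\centering
$\begin{array}{|c|rrrrrrr|r|}\hline
x\backslash y&a&s&t&b&c&d&e&O\\\hline
a&3&1&-1&-3&0&0&0&3\\
s&1&2&0&0&-1&0&0&2\\
t&1&0&2&-1&0&0&0&2\\
b&3&0&-1&2&-6&3&-4&2\\
c&0&1&0&-6&3&-5&2&-1\\
d&0&0&0&-3&5&1&1&1\\
e&0&0&0&4&-2&1&1&1\\\hline
\end{array}$
\caption{\small The numbers $I_{xy}$ and $I_{xO}$.}\label{tab I}
\end{table}

\subsection{Tadpole cancellation}
Intersecting $\sum_yN_y(\pi_y+\pi_y')=4\pi_O$ with $\pi_x$ gives
\begin{align}
\sum_yN_yI_{xy}=4I_{xO}\,. \label{eq tad}
\end{align}
With $N_y=(5,2,2,1,1,1,1)$ the left side is $12,8,8,8,-4,4,4$ for the seven
rows, as required.

\subsection{Massless $U(1)_X$}
The combination $X=\sum_x\xi_xQ_x$ is massless if
$\sum_x\xi_xN_x(\pi_x-\pi_x')=0$. For the spectrum this implies
\begin{align}
\sum_x\xi_xN_x\,\rho_x=0\,. \label{eq massless}
\end{align}
For \eqref{eq charges} it reads $\rho_a=\rho_b+\rho_c+\rho_d+\rho_e$, which
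holds.

\subsection{Discrete symmetries}
Applying \eqref{eq exact} to the classes $\pi_y+\pi_y'$ and $\pi_O$ gives
necessary conditions on the spectrum, as in \cite{ACRV}. By \eqref{eq inst} the
charges of these eight classes follow from replacing $Q_x$ by $N_x\rho_x$ in
\eqref{eq charges}. We find
\begin{align}
\Psi=14\,(1,0,0,1,-2,1,-1,1)\,,\qquad Q_P=4\,(-3,0,0,3,-2,-1,-1,-4)\,,
\end{align}
in agreement with \eqref{eq rules}. As a check, the anomalies can be summed
directly from table \ref{tab spec}. The $\Psi$-$SU(5)^2$ anomaly is 14, the two
$\Psi$-$SU(2)^2$ anomalies vanish, and
\begin{align}
\mathrm{Tr}\,\Psi=42\,,\quad\mathrm{Tr}\,\Psi X^2=-70\,,\quad
\mathrm{Tr}\,\Psi^2X=-280\,,\quad\mathrm{Tr}\,\Psi^3=-126\,.
\end{align}
All are multiples of 14.

\section{Discrete symmetries for any number of $U(1)$ stacks\label{app unique}}

Consider the stacks $a$, $s$ and $t$ together with any number of $U(1)$ stacks,
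with $X$ massless. Let the fields with non-abelian charges be three copies of
$F$ and $f$, the doublets $P,p,\ov P,\ov p$, and possibly pairs with invariant
mass terms. Take a symmetry \eqref{eq exact} that acts universally on the three
families and allows the first three couplings in \eqref{eq desired}. Write
$e^{2\pi i\theta(\phi)}$ for its action on a field $\phi$. Equations between
phases are understood mod 1.

A $U(1)_X$ rotation sets $\theta(F)=0$. Condition \eqref{eq exact} for the class
$\pi_s+\pi_s'$ states that the $SU(2)_s$ anomaly vanishes, that is
$5\theta(P)+\theta(p)=0$. Together with the same condition for $t$ this gives
\begin{align}
2\theta(H)+\theta(h)=0\,,\qquad2\theta(\ov H)+\theta(\ov h)=0\,.
\end{align}
The coupling $FFh$ gives $\theta(h)=0$, and hence $\theta(H)\in\{0,\frac12\}$.
Put $\omega=\theta(H)+\theta(\ov H)$. The other two Yukawa couplings give
$\theta(f)=2\omega$ and $\theta(\ell)=-2\omega$. The condition for
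$\pi_a+\pi_a'$ is the vanishing of the $SU(5)$ anomaly,
\begin{align}
9\theta(F)+3\theta(f)+2\theta(P)+2\theta(\ov P)=7\omega=0\,.
\end{align}
The action on the families and the Higgs fields is thus fixed by $\theta(H)$ and
$\omega$. Up to $U(1)_X$ it lies in $\Z_2\times\Z_7$, and our quiver realizes
the whole group. The operators $H\ov H$, $h\ov h$ and $FFFf$ have the phases
$\omega$, $-2\omega$ and $2\omega$. Each is forbidden precisely when
$\omega\neq0$.

We next show that $\omega\ne0$ requires extra charged fields. Summing over
bifundamentals and tensors gives
\begin{align}
\mathrm{Tr}\,Q_xX^2&=N_x\sum_{y\ne x}N_y\big[(\xi_x^2+\xi_y^2)I_{xy}
+2\xi_x\xi_yI_{yx}\big]+4\xi_x^2N_x(N_xI_{xx}-I_{xO})\nonumber\\
&=\sum_yN_y\,\xi_y^2\,N_xI_{xy}\,,
\end{align}
where the second line uses \eqref{eq tad} and \eqref{eq massless}. Suppose that
all $2\xi_y$ are integers, as in \eqref{eq charges}. By \eqref{eq exact} each
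$\sum_x\theta_xN_xI_{xy}$ is an integer, so $4\,\mathrm{Tr}\,\theta X^2=0$ mod 1.

The $f$ contribute $1080\,\omega$ to this trace, the three $e_R$ contribute
$-600\,\omega$, and the doublets contribute $-120\,\omega$. The sum
$360\,\omega$ does not vanish for $\omega\neq0$. Let the remaining fields with
$X\neq0$ be pairs of singlets with $X=\pm5$, the $j$-th of which gets its mass
from $(H\ov H)^{k_j}$. Each pair contributes $-100\,k_j\,\omega$. Therefore
$360-100\sum_jk_j\equiv0$ mod 7, or
\begin{align}
\sum_jk_j\equiv5\quad\text{mod }7\,.
\end{align}
The product of the masses, in string units, is thus at most of order
$\ep^{10}$. For $\ep\sim10^{-3}$ a pair with $k_j\ge3$ would weigh at most about
1 GeV, so at least three pairs are needed. Our quiver attains this minimum, with
$k_j=2,2,1$.

\section{Homology classes for the seven-stack quiver\label{app hom}}

The conditions of appendix \ref{app cons} test only the classes wrapped by the
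branes and the O-plane. Here we solve the conditions on the classes themselves.
Take the unimodular lattice with basis $\alpha_k,\beta_k$ for $k=1,\dots,6$,
where $\beta_k\circ\alpha_l=\delta_{kl}$ and
$\alpha_k\circ\alpha_l=\beta_k\circ\beta_l=0$. Let the orientifold act as
\begin{align}
\alpha_k'=\alpha_k\,,\qquad\beta_k'=-\beta_k+\sum_lG_{kl}\,\alpha_l\,,\qquad
G=\begin{pmatrix}
0&0&1&0&1&0\\0&1&1&0&0&1\\1&1&1&1&1&0\\
0&0&1&1&1&1\\1&0&1&1&1&1\\0&1&0&1&1&0\end{pmatrix}.
\end{align}
This is an involution, and it reverses the intersection form because $G$ is
symmetric. The invariant classes are exactly the integer combinations of the
$\alpha_k$. We set $\pi_x=n_x\cdot\beta+r_x\cdot\alpha$ with the entries of
table \ref{tab hom}, and $\pi_O=w_O\cdot\alpha$. Then
$\pi_x+\pi_x'=w_x\cdot\alpha$ with $w_x=2r_x+Gn_x$.

\begin{table}[ht]\centering\small
$\begin{array}{|c|c|c|c|}\hline
x&n_x&r_x&w_x\\\hline
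a&(1,1,1,1,0,0)&(1,-1,-2,-1,-1,-1)&(3,0,0,0,1,0)\\
s&(0,0,-1,0,1,2)&(0,0,0,-1,-1,0)&(0,1,0,0,0,1)\\
t&(-2,0,0,-1,7,0)&(-4,0,-2,-3,-2,-3)&(-1,0,0,0,0,0)\\
b&(1,0,0,0,0,0)&(1,-3,-2,2,0,-1)&(2,-6,-3,4,1,-2)\\
c&(0,1,0,0,0,0)&(-3,1,2,-1,-1,1)&(-6,3,5,-2,-2,3)\\
d&(0,0,1,0,0,0)&(1,-3,0,0,0,0)&(3,-5,1,1,1,0)\\
e&(0,0,0,1,0,0)&(-2,1,0,0,-1,0)&(-4,2,1,1,-1,1)\\\hline
O&&&(2,-1,1,1,1,1)\\\hline
\end{array}$
\caption{\small Wrapping numbers for the seven-stack quiver.}\label{tab hom}
\end{table}

The products $n_x\cdot w_y$ reproduce table \ref{tab I}. Since $\#(x,y)$ and
$\#(x,\ov y)$ equal $\frac12(I_{xy}\pm I_{yx})$, the classes give the chiral
spectrum of table \ref{tab spec}. Furthermore,
\begin{align}
\sum_xN_xw_x=4w_O\,,\qquad\sum_x\xi_xN_xn_x=0\,,\qquad
\sum_xN_xn_x=(2,6,4,4,16,4)\,.
\end{align}
The first equation cancels the tadpoles without a hidden sector. The second
keeps $U(1)_X$ massless. The third shows that a $USp(2)$ probe brane in any
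invariant class sees an even number of doublets, which is the K-theory test of
\cite{Uranga}.

An instanton in the class $k\cdot\alpha$ has $Q_x=N_x\,n_x\cdot k$, and so
\begin{align}
X=0\,,\qquad\Psi=14\,k_5\,,\qquad Q_P=4\,(-k_2-2k_3-k_4-3k_5+k_6)\,.
\end{align}
This proves \eqref{eq rules} for every invariant class. For the converse, take
an operator obeying \eqref{eq rules}. Choose $k_1,\dots,k_4$ to cancel its
charges $Q_b,\dots,Q_e$, and $k_5$ to cancel $\Psi$. The total $Q_a$ then
vanishes because $X=0$, and the total $Q_t$ vanishes because $\Psi=0$. What is
left is $Q_s=Q_P$, a multiple of 4, and $k_6$ cancels it. Hence the brane
$U(1)$'s impose no exact selection rule beyond \eqref{eq rules}.

Further pairs $(\alpha,\beta)$ that no brane wraps can be added without changing
any of this. A supersymmetric compactification will need some. For example, the
instanton for the $\mu$-term has the charges of $-(w_s+w_t)\cdot\alpha$, and
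must differ from this class by a neutral one in order to have positive volume.
We do not claim that the lattice is the homology of a known Calabi-Yau
orientifold.

\end{document}
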